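\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\kl}{\leq_{\rm KL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex

\title{\bf Orbital varieties of $3$-nilpotent matrices\\ and the Kazhdan-Lusztig order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

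\begin{abstract}
Standard Young tableaux index both the orbital varieties of $\mathfrak{sl}_n$ and the primitive ideals of $U(\mathfrak{sl}_n)$ with trivial central character. We show that the closure order on the former is not the Kazhdan-Lusztig order on the latter: for $n\geq 16$, neither order contains the other. We also disprove A. Melnikov's conjecture that the closure of an orbital variety of $\mathfrak{sl}_n$ is a union of orbital varieties. Finally, we construct orbital varieties, and thus components of Springer fibres of type $A$, which are neither normal nor Cohen-Macaulay. All examples consist of $3$-nilpotent matrices. This is best possible, since none of these phenomena occurs for $2$-nilpotent matrices.
\end{abstract}

\section{Introduction}\label{intro}

The group $B_n$ of invertible upper-triangular matrices acts on nilpotent matrices by conjugation, and one would like to know how its stable subvarieties degenerate into each other. For $2$-nilpotent matrices the answer is complete. The orbits and their closures were determined by A. Melnikov \cite{Me2} in the upper-triangular case and by M. Boos and M. Reineke \cite{BR} in general. For $3$-nilpotent matrices there are infinitely many orbits. What remains finite is the set of {\it orbital varieties}, the irreducible components of the intersections of nilpotent conjugacy classes with the space of upper-triangular matrices. They are indexed by standard Young tableaux, and the description of their closures is the problem which motivated \cite{Me2}.

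The same tableaux index the primitive ideals of $U(\mathfrak{sl}_n)$ with trivial central character, whose inclusions are given by the Kazhdan-Lusztig order. The orbit method, as developed by A. Joseph \cite{Jo}, has led to the expectation that this order also describes the inclusions between closures of orbital varieties; see \cite{Me1,Ta} for this question and \cite{HJ} for the analogy between the two orders. Melnikov has moreover conjectured that each such closure is a union of orbital varieties \cite{Me4}. She proved both statements for $2$-nilpotent matrices. In that case the orbital varieties are also normal and Cohen-Macaulay, by work of N. Perrin and E. Smirnov \cite{PS}. These results are recalled in section \ref{two}.

We prove that all of these statements fail for $3$-nilpotent matrices. In section \ref{family}, a generic normal form yields an orbital variety in $\mathfrak{sl}_{7m}$ which is locally modelled on a variety of pairs of commuting $m\times m$-matrices. Its singularities can be read off from this model: it can have any number of branches meeting in codimension two (Theorem \ref{sing}). For $m=2$ its closure is not a union of orbital varieties (Theorem \ref{union}).

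The two orders are compared in section \ref{compare}. We find a Kazhdan-Lusztig relation without an inclusion of closures for $n=14$ (Theorem \ref{first}), and an inclusion of closures without a Kazhdan-Lusztig relation for $n=16$ (Theorem \ref{second}). All calculations can be checked by hand.

The closest earlier work concerns reducible characteristic varieties. The implication from the Kazhdan-Lusztig order to the closure order had been deduced from the irreducibility of associated varieties of simple highest weight modules, asserted in \cite{Me0}. G. Williamson \cite{Wi} showed that this irreducibility fails, and M. Lanini and P. McNamara \cite{LM} produced further examples. Their examples involve two tableaux of the same shape, which are incomparable in both orders, so they do not decide whether the orders agree. The idea of doubling a one-parameter family and using the resulting discriminant comes from the example of M. Kashiwara and Y. Saito \cite{KS}. We apply it to three flags in a three-dimensional space.

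\section{The basic setup}\label{setup}

We work over $k={\bf C}$. Let $\nn_n$ be the space of strictly upper-triangular $n\times n$-matrices, and let $e_1,\ldots,e_n$ be the standard basis of $k^n$. Young diagrams are always described by their {\it column} lengths. Thus, for a partition $c=(c_1,c_2,\ldots)$ of $n$, the class $\Orb_c$ consists of the nilpotent matrices $A$ with $\dim\ker A^i=c_1+\ldots+c_i$ for all $i$. Its dimension is $n^2-\sum_ic_i^2$. The dominance order is denoted by $\trianglerighteq$.

\subsection{Orbital varieties}\label{ov}

For $w\in S_n$, put $\nn^w=\nn_n\cap w\nn_nw^{-1}$, and let $\V_w$ be the closure of $B_n\cdot\nn^w$. Let $T(w)$ be the Robinson-Schensted insertion tableau of $w$, and let $c(w)$ be its sequence of column lengths.

\begin{theorem}\cite{Sp,St}\label{steinberg}
The variety $\Orb_c\cap\nn_n$ has pure dimension $\frac12\dim\Orb_c$. The closures of its irreducible components are the $\V_w$ with $c(w)=c$. We have $\V_x=\V_y$ if and only if $T(x)=T(y)$.
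\end{theorem}

For $3$-nilpotent matrices it is convenient to use words $\omega=\omega_1\ldots\omega_n$ in the letters $1,2,3$. We identify $\omega$ with the permutation which lists the positions of the letter $1$ in decreasing order, then those of the letter $2$, then those of the letter $3$. The words of content $c=(c_1,c_2,c_3)$ are then the longest elements of the cosets $wS_c$, where $S_c=S_{c_1}\times S_{c_2}\times S_{c_3}$. The length of $\omega$ is
\begin{equation}\label{length}
\ell(\omega)=\#\{a<b\mid\omega_a>\omega_b\}+\sum_i\binom{c_i}{2}.
\end{equation}
The space $\nn^\omega$ consists of the matrices supported on the positions $(a,b)$ with $a<b$ and $\omega_a<\omega_b$. In particular, all matrices in $\V_\omega$ are $3$-nilpotent.

If the content $c$ is a partition, then $c(\omega)\trianglerighteq c$. Equality holds exactly for {\it lattice words}, in which every initial segment has a partition as its content. In that case $T(\omega)$ has the entry $a$ in column $\omega_a$.

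By a flag $F$ we mean a chain $0=F_0\subset F_1\subset F_2\subset F_3=k^n$. The flag $F^\omega$ is given by $F_i^\omega=\la e_a\mid\omega_a\leq i\ra$. We use the following test for membership in $\V_\omega$.

\begin{lemma}\label{member}
Let $\Pa\supset B_n$ be the stabilizer of a chain of subspaces $E_1\subset E_2\subset\ldots$, and let $\uu$ be the nilradical of its Lie algebra. Suppose that $\omega$ is weakly decreasing on each block of $\Pa$. Then $\V_\omega$ is $\Pa$-stable. It contains every $A\in\uu$ which admits a flag $F$ with
$$AF_i\subset F_{i-1}\quad\mbox{and}\quad\dim(F_i\cap E_j)=\dim(F_i^\omega\cap E_j)\quad\mbox{for all }i,j.$$
\end{lemma}

\begin{proof}
The pairs $(F,A)$ in question form a homogeneous vector bundle over $\Pa F^\omega$ with fibre $\nn^\omega$. By the assumption on $\omega$, the orbit $B_nF^\omega$ is dense in $\Pa F^\omega$. Hence $B_n\cdot\nn^\omega$ is dense in the image of this bundle in $\uu$.
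\end{proof}

\subsection{The Kazhdan-Lusztig order}\label{klo}

We refer to \cite{KL1} and \cite{Lu} for the material of this section. Let $(C_w)_w$ be the Kazhdan-Lusztig basis of the Hecke algebra $\mathcal{H}$ of $S_n$ over ${\bf Z}[v,v^{-1}]$, normalized by $C_s^2=(v+v^{-1})C_s$. Write $C_yC_d=\sum_xh_{y,d,x}C_x$.

We put $x\kl y$ if $h_{y,d,x}\neq0$ for some $d$; this is the right cell preorder. It depends only on $T(x)$ and $T(y)$, and it induces a partial order on standard tableaux. If $I_T$ denotes the primitive ideal indexed by $T$, then $x\kl y$ is equivalent to $I_{T(y)}\subset I_{T(x)}$. The expectation mentioned in the introduction is that $x\kl y$ should be equivalent to $\V_x\subset\V_y$.

We need three standard facts.
\begin{enumerate}
\item[(H1)] The Laurent polynomial $h_{y,d,x}$ has non-negative coefficients and is invariant under $v\mapsto v^{-1}$. Its exponents have the parity of $\ell(x)+\ell(y)+\ell(d)$.
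\item[(H2)] If $h_{y,d,x}\neq0$, then $c(x)\trianglerighteq c(y)$ and $c(x)\trianglerighteq c(d)$. Moreover, $\deg h_{y,d,x}\leq\sum_i\binom{c(x)_i}{2}$, and equality implies $c(x)=c(y)$.
\item[(H3)] Let $w_c$ be the longest element of $S_c$, and put $\pi_c=\sum_{u\in S_c}v^{2\ell(u)-\ell(w_c)}$. The $C_w$ with $w$ longest in $wS_c$ form a basis of $\mathcal{H}C_{w_c}$, and they satisfy $C_wC_{w_c}=\pi_cC_w$. The same holds with left and right interchanged.
\end{enumerate}

For $x<y$ in the Bruhat order, $\mu(x,y)$ denotes the coefficient of $q^{(\ell(y)-\ell(x)-1)/2}$ in the Kazhdan-Lusztig polynomial $P_{x,y}(q)$. We extend $\mu$ symmetrically.

\begin{lemma}\label{edge}
If $\mu(x,y)\neq0$ and $c(x)$ strictly dominates $c(y)$, then $x\kl y$.
\end{lemma}

\begin{proof}
The recording tableaux of $x$ and $y$ differ, so they are separated by D. Vogan's generalized $\tau$-invariant \cite{Vo}. This means that some sequence of right star operations (Knuth moves), applied to both permutations, leads to a pair $x_1,y_1$ with different right descent sets. These operations preserve insertion tableaux, and they preserve $\mu$ by \cite[Theorem 4.2]{KL1}. Two elements with $\mu\neq0$ and different right descent sets are comparable for $\kl$. Hence so are $x$ and $y$, and (H2) determines the direction.
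\end{proof}

\subsection{Results on $2$-nilpotent matrices}\label{two}

The first two parts of the following theorem are due to Melnikov \cite{Me3,Me2}, and the third to Perrin and Smirnov \cite{PS}.

\begin{theorem}\label{known}
Suppose that $\V_y$ consists of $2$-nilpotent matrices.
\begin{enumerate}
\item We have $\V_x\subset\V_y$ if and only if $x\kl y$.
\item The variety $\V_y$ is a union of orbital varieties.
\item The orbital variety $\V_y\cap\Orb_{c(y)}$ is normal and Cohen-Macaulay.
\end{enumerate}
\end{theorem}

This theorem is not used in our proofs. It shows that the order of nilpotency in the examples below cannot be lowered.

\section{A family of orbital varieties}\label{family}

\subsection{Generic normal form}\label{gnf}

Let $m\geq2$ and $n=7m$. We write $k^n=U_1\oplus\ldots\oplus U_7$ with consecutive coordinate subspaces $U_i=k^m$, and put $E_j=U_1\oplus\ldots\oplus U_j$. Let $\Pa$ and $\uu$ be as in Lemma \ref{member}. With respect to
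$$V'=U_1\oplus U_2,\qquad W=U_3\oplus U_4\oplus U_5,\qquad V''=U_6\oplus U_7,$$
an element of $\uu$ has the form
$$A=\begin{pmatrix}*&\alpha&\gamma\\0&*&\beta\\0&0&*\end{pmatrix}.$$
Let $G\subset\Pa$ be the subgroup preserving $V'$, $W$ and $V''$. It has dimension $12m^2$ and contains $\GL_m$ diagonally. Let $\M$ be the set of $m\times m$-matrices $M$ for which $1-M$ is invertible, and put
$$\alpha_0=\begin{pmatrix}0&1&0\\1&0&0\end{pmatrix},\qquad\beta_M=\begin{pmatrix}1&0\\1&M\\1&1\end{pmatrix}.$$
Let $\mathcal{S}\subset\uu$ be the set of all $A$ with $\gamma=0$, $\alpha=\alpha_0$ and $\beta=\beta_M$ for some $M\in\M$. Finally, let $R$ be the subgroup $1+\Hom(W/U_3,V')$ of $\Pa$. It has dimension $4m^2$.

\begin{lemma}\label{normal}
Conjugation induces open immersions
$$G\times^{\GL_m}\M\rightarrow\Hom(W,V')\times\Hom(V'',W),\qquad(g,M)\mapsto g\cdot(\alpha_0,\beta_M),$$
and $R\times(G\times^{\GL_m}\mathcal{S})\rightarrow\uu$.
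\end{lemma}

\begin{proof}
Suppose that $g\in G$ maps $(\alpha_0,\beta_M)$ to $(\alpha_0,\beta_{M'})$. Then $g|_W$ preserves $U_3\subset U_3\oplus U_4$. It also preserves $\ker\alpha_0=U_5$ and $\alpha_0^{-1}(U_1)=U_4\oplus U_5$, so it is block-diagonal. Since it preserves $\beta_M(U_6)=\beta_{M'}(U_6)$, its three blocks are equal.

Now $g|_{V'}$ is determined by the surjectivity of $\alpha_0$, and $g|_{V''}$ by the first and third rows of $\beta_M$. Thus $g\in\GL_m$. The first map is therefore an injective morphism between smooth irreducible varieties of dimension $12m^2$, hence an open immersion.

For $(\alpha,\beta)$ in its image, the induced map $\bar\beta:V''\rightarrow W/U_3$ is invertible. Conjugation by $1+r\in R$ fixes $\beta$ and replaces $\gamma$ by $\gamma+r\bar\beta$. So the open subset of $\uu$ where $\bar\beta$ is invertible is the product of $R$ with its subset $\gamma=0$. This gives the second claim.
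\end{proof}

We denote the image of the second immersion by $\Omega\subset\uu$.

\subsection{Translation to commuting matrices}\label{trans}

For $M\in\M$ and an $m\times m$-matrix $Y$, put $Z=(1-M)Y$ and define
$$A(M,Y)=\left(\begin{array}{cc|ccc|cc}
0&Z&0&1&0&0&0\\
0&0&1&0&0&0&0\\\hline
0&0&0&Y&-Y&1&0\\
0&0&0&0&-Z&1&M\\
0&0&0&0&0&1&1\\\hline
0&0&0&0&0&0&Z\\
0&0&0&0&0&0&0
\end{array}\right).$$
This is a $\GL_m$-equivariant closed embedding of $\M\times M_{m\times m}(k)$ into $\mathcal{S}$. Let $\Cc_m$ be the closure in $\M\times M_{m\times m}(k)$ of
$$\{(M,Y)\mid MY=YM,\ Y^2=0,\ \rk Y=1\}.$$
The latter set is open in the bundle of centralizers over a conjugacy class, so $\Cc_m$ is irreducible of dimension $m^2$.

A matrix commutes with a nilpotent matrix of rank one if and only if it has a multiple eigenvalue. Letting $Y$ tend to zero, we obtain
\begin{equation}\label{disc}
(M,0)\in\Cc_m\quad\Longleftrightarrow\quad M\mbox{ has a multiple eigenvalue.}
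\end{equation}

Let $\V(m)$ be the closure of $RG\cdot A(\Cc_m)$ in $\uu$. By Lemma \ref{normal},
\begin{equation}\label{model}
\V(m)\cap\Omega\cong R\times(G\times^{\GL_m}\Cc_m).
\end{equation}
Locally, this is the product of $\Cc_m$ with a smooth variety of dimension $15m^2$.

\begin{proposition}\label{orbital}
The variety $\V(m)$ is the closure of an orbital variety in $\Orb_{(3m,2m,2m)}$. For $(M,Y)\in\Cc_m$, the matrix $A=A(M,Y)$ satisfies
$$A^3=0,\qquad\rk A=4m,\qquad\rk A^2=m+\rk\begin{pmatrix}Y&M\\0&Y\end{pmatrix}.$$
\end{proposition}

\begin{proof}
Write $v=(v_1,\ldots,v_7)$. Using $MY=YM$ and $Y^2=0$, we find
\begin{align*}
Av&=(Zv_2+v_4,\ v_3,\ Y(v_4-v_5)+v_6,\ v_6+Mv_7-Zv_5,\ v_6+v_7,\ Zv_7,\ 0),\\
A^2v&=(Z(v_3-v_5)+v_6+Mv_7,\ Y(v_4-v_5)+v_6,\ 0,\ -Zv_6,\ Zv_7,\ 0,\ 0),
\end{align*}
and $A^3v=0$. The kernel of $A$ is given by
\begin{equation}\label{ker1}
v_3=0,\qquad v_4=-Zv_2,\qquad v_6=Yv_5,\qquad v_7=-Yv_5.
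\end{equation}
With $u=(1-M)(v_3-v_5)+v_5-v_4$, the kernel of $A^2$ is given by
\begin{equation}\label{ker2}
v_6=Y(v_5-v_4),\qquad Yu+Mv_7=0,\qquad Yv_7=0.
\end{equation}
This proves the rank formulas.

The conditions $A^3=0$ and $\rk A=4m$ force $\rk A^2\leq2m$, and equality holds for invertible $M$. So a general point of $\V(m)$ lies in $\Orb_{(3m,2m,2m)}$, which has dimension $32m^2$. By (\ref{model}), $\V(m)$ is irreducible of dimension $16m^2$. Now Theorem \ref{steinberg} applies.
\end{proof}

\subsection{Singularities}\label{singsec}

\begin{theorem}\label{sing}
For every $r\geq2$, there is an orbital variety of $3$-nilpotent matrices in $\mathfrak{sl}_{14r}$ with a point at which it has $r$ smooth analytic branches, any two of them meeting in codimension two. It is neither normal nor Cohen-Macaulay. The same holds for the corresponding component of the Springer fibre.
\end{theorem}

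\begin{proof}
Let $m=2r$. Let $M_0$ be a direct sum of $r$ Jordan blocks of size two, with distinct eigenvalues $\theta_1,\ldots,\theta_r\notin\{0,1\}$. By (\ref{disc}) and Proposition \ref{orbital}, the matrix $A(M_0,0)$ lies in the orbital variety $\V(m)\cap\Orb_{(3m,2m,2m)}$. By (\ref{model}), it suffices to describe $\Cc_m$ near $(M_0,0)$.

Every $M$ close to $M_0$ is cyclic and has two eigenvalues close to each $\theta_i$. Let $D_i$ be the locus where these two coincide. The characteristic polynomial map is a submersion at cyclic matrices, so the $D_i$ are smooth hypersurfaces meeting transversally.

For $M\in D_i$, let $N_i(M)$ be the nilpotent part of $M$ on the corresponding generalized eigenspace, extended by zero on the others. The centralizer of $M$ is $k[M]$. Its nilpotent elements of rank one are therefore the non-zero multiples of the $N_i(M)$ with $M\in D_i$. Hence $\Cc_m$ is locally the union of the $m^2$-dimensional manifolds
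$$\{(M,tN_i(M))\mid M\in D_i,\ t\in k\},\qquad i=1,\ldots,r.$$
Two of them meet in $(D_i\cap D_j)\times\{0\}$, which has dimension $m^2-2$. A normal variety has only one branch at each point, and a Cohen-Macaulay germ is connected in codimension one \cite{Ha}. So both properties fail.

Finally, fix $A\in\Orb_{(3m,2m,2m)}$. The variety $\{g\in\GL_n\mid g^{-1}Ag\in\V(m)\}$ maps smoothly onto the orbital variety, and also onto the corresponding component of the Springer fibre of $A$. This transfers the local description to that component.
\end{proof}

\subsection{The boundary}\label{boundary}

From now on $m=2$. Consider the following words of content $(6,4,4)$, divided into the blocks of $\Pa$:
$$y=11|21|32|31|21|32|31,\qquad z=11|11|32|22|11|33|32.$$
Their insertion tableaux are
$$T(y)=\begin{array}{ccc}1&3&5\\2&6&7\\4&9&11\\8&12&13\\10\\14\end{array}\qquad\qquad
T(z)=\begin{array}{ccc}1&5&11\\2&6&12\\3&7&13\\4&8\\9&14\\10\end{array}$$
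so that $c(y)=(6,4,4)$ and $c(z)=(6,5,3)$. The corresponding flags meet the $E_j$ as follows:
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\\hline
\dim(F_1^y\cap E_j)&2&3&3&4&5&5&6\\
\dim(F_2^y\cap E_j)&2&4&5&6&8&9&10\\\hline
\dim(F_1^z\cap E_j)&2&4&4&4&6&6&6\\
\dim(F_2^z\cap E_j)&2&4&5&7&9&9&10
\end{array}
\end{equation}

\begin{lemma}\label{ident}
We have $\V(2)=\V_y$.
\end{lemma}

\begin{proof}
Let $(M,Y)\in\Cc_2$ with $Y\neq0$, and let $A=A(M,Y)$. Setting $v_i=0$ for $i>j$ in (\ref{ker1}) and (\ref{ker2}), we see that $\dim(\ker A\cap E_j)$ and $\dim(\ker A^2\cap E_j)$ are given by the first two rows of (\ref{table}). Lemma \ref{member} yields $\V(2)\subset\V_y$. Both varieties are irreducible of dimension $64$.
\end{proof}

\begin{theorem}\label{union}
The intersection $\V_y\cap\Orb_{(6,5,3)}$ has an irreducible component of dimension $62$, whereas the orbital varieties in $\Orb_{(6,5,3)}$ have dimension $63$. In particular, $\V_y\subset\nn_{14}$ is not a union of orbital varieties.
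\end{theorem}

\begin{proof}
Let $(M,Y)\in\Cc_2$. The matrix $\left(\begin{smallmatrix}Y&M\\0&Y\end{smallmatrix}\right)$ has rank one if and only if $Y=0$ and $\rk M=1$. By (\ref{disc}), $M$ is then nilpotent. Proposition \ref{orbital} thus shows that $A(M,Y)\in\Orb_{(6,5,3)}$ exactly when $Y=0$ and $M$ is a non-zero nilpotent matrix.

These pairs form a surface in $\Cc_2$. By (\ref{model}), the open subset $\V_y\cap\Orb_{(6,5,3)}\cap\Omega$ of the intersection has dimension $60+2$. Since $\dim\Orb_{(6,5,3)}=126$, none of its points lies on an orbital variety contained in $\V_y$.
\end{proof}

\section{Comparison of the two orders}\label{compare}

\subsection{A Kazhdan-Lusztig relation without inclusion}\label{firstsec}

We keep the words $y$ and $z$ and compute their Kazhdan-Lusztig polynomial from a small resolution.

\begin{lemma}\label{poly}
We have $\ell(y)-\ell(z)=9$ and $P_{z,y}(q)=(1+q)^4$. In particular, $\mu(z,y)=1$.
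\end{lemma}

\begin{proof}
The first term in (\ref{length}) is $24$ for $y$ and $15$ for $z$. By \cite{KL2}, $P_{z,y}$ is the Poincar\'e polynomial of the local intersection cohomology of the Schubert variety $\overline{\Pa F^y}$ at $F^z$. This variety consists of the flags $F$ with $\dim(F_i\cap E_j)\geq\dim(F_i^y\cap E_j)$ for all $i,j$.

Split $k^{14}$ into pieces, each spanned by the basis vectors which lie in one block and carry one letter of $z$. The pieces are
$$U_1,\ U_2,\ U_5\ \mbox{(letter 1)},\quad\la e_6\ra,\ U_4,\ \la e_{14}\ra\ \mbox{(letter 2)},\quad\la e_5\ra,\ U_6,\ \la e_{13}\ra\ \mbox{(letter 3)}.$$
The standard transversal slice to $\Pa F^z$ consists of the flags $F=(1+f)F^z$, where $f$ is a sum of linear maps, each going from a piece to a piece with a larger letter in a later block. We impose the conditions from (\ref{table}) in turn.
\begin{itemize}
\item The condition $E_1\subset F_1$ kills all maps starting in $U_1$.
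\item The condition $\dim(F_1\cap E_4)\geq4$ kills the maps from $U_2$ to $U_6$ and $U_7$.
\item The condition $\dim(F_2\cap E_6)\geq9$ kills all maps to $\la e_{13}\ra$, because $e_{14}\in F_2$.
\item The condition $\dim(F_2\cap E_3)\geq5$ kills the map $\la e_6\ra\rightarrow U_6$ and the composition $U_2\rightarrow U_4\rightarrow U_6$. The condition $E_2\subset F_2$ then kills the map $U_2\rightarrow\la e_5\ra$.
\end{itemize}
We are left with five maps
$$\la e_6\ra\xleftarrow{f_0}U_2\xrightarrow{f_1}U_4\xrightarrow{f_2}U_6\xleftarrow{f_3}U_5\xrightarrow{f_4}\la e_{14}\ra,\qquad f_2f_1=0.$$
The conditions on $F_1\cap E_2$, $F_2\cap E_5$ and $F_1\cap E_5$ become
$$\rk\begin{pmatrix}f_0\\f_1\end{pmatrix}\leq1,\qquad\rk\begin{pmatrix}f_2&f_3\end{pmatrix}\leq1,\qquad\rk\begin{pmatrix}f_3\\f_4\end{pmatrix}\leq1,$$
and the remaining conditions follow from those already imposed. Call the resulting variety $\Sigma$.

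Let $\widetilde\Sigma$ be the variety of all $(f_0,\ldots,f_4)$ together with lines $l_1\subset U_2$, $l_2\subset U_4$, $l_3\subset U_6$ and $l_4\subset U_5$ such that
$$f_0l_1=f_1l_1=0,\quad\im f_1\subset l_2\subset\ker f_2,\quad\im f_2+\im f_3\subset l_3,\quad f_3l_4=f_4l_4=0.$$
This is the total space of a sum of five line bundles on $({\bf P}^1)^4$, one for each $f_i$. It maps properly onto $\Sigma$.

The line $l_i$ is arbitrary if $f_{i-1}=f_i=0$, and it is determined by the maps otherwise. So a fibre of dimension $d>0$ requires at least $d+1$ of the maps to vanish. The union of all such fibres has codimension at least $d+1$ in $\widetilde\Sigma$, and its image has codimension at least $2d+1$ in $\Sigma$. Thus $\widetilde\Sigma\rightarrow\Sigma$ is a small resolution. Its fibre over $0$ is $({\bf P}^1)^4$, which gives $P_{z,y}=(1+q)^4$.
\end{proof}

\begin{theorem}\label{first}
In $S_{14}$ we have $z\kl y$, but $\V_z\not\subset\V_y$.
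\end{theorem}

\begin{proof}
The first claim follows from Lemmas \ref{poly} and \ref{edge}.

For the second, let $M={\rm diag}(0,-1)$ and $A=A(M,0)$. By (\ref{disc}), (\ref{model}) and Lemma \ref{ident}, we have $A\notin\V_y$. Regard $\ker M$ as a subspace of $U_7$, and put
$$F_1=U_1\oplus U_2\oplus U_5,\qquad F_2=F_1\oplus\{(v_3,v_4)\in U_3\oplus U_4\mid v_4-v_3\in\im M\}\oplus\ker M.$$
Since $Av=(v_4,v_3,v_6,v_6+Mv_7,v_6+v_7,0,0)$, we have $AF_i\subset F_{i-1}$ for all $i$. The numbers $\dim(F_i\cap E_j)$ are given by the last two rows of (\ref{table}). Hence $A\in\V_z$ by Lemma \ref{member}.
\end{proof}

\subsection{An inclusion without Kazhdan-Lusztig relation}\label{secondsec}

We now pass to $n=16$. Let $\Pa'$ be the parabolic subgroup with block sizes $(1,2,2,2,2,2,2,2,1)$, let $E'_1\subset\ldots\subset E'_9$ be its chain of subspaces, and let $\uu'$ be its nilradical. Consider the lattice words
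$$x'=1|21|11|11|32|22|22|33|3,\qquad y'=1|21|31|21|32|31|21|32|3$$
of contents $(6,6,4)$ and $(6,5,5)$. Their tableaux are
$$T(x')=\begin{array}{ccc}1&2&8\\3&9&14\\4&10&15\\5&11&16\\6&12\\7&13\end{array}\qquad\qquad
T(y')=\begin{array}{ccc}1&2&4\\3&6&8\\5&9&10\\7&12&14\\11&15&16\\13\end{array}$$

In the previous example, the condition that $M$ have a double eigenvalue prevented an inclusion. Here one subspace is free to move in a projective line, and we can use this freedom to satisfy the condition.

Let $W=k^6$. By a {\it triple} we mean three chains $L_j\subset L_j'\subset W$, for $j=1,2,3$, with $\dim L_j=2$ and $\dim L'_j=4$. In the notation of section \ref{gnf}, a pair $(\alpha,\beta)$ of maximal ranks defines the triple
$$\ker\alpha\subset\alpha^{-1}(U_1),\qquad U_3\subset U_3\oplus U_4,\qquad\beta(U_6)\subset\im\beta.$$
This identifies $G$-stable sets of such pairs with $\GL(W)$-stable sets of triples, preserving irreducibility and codimension.

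Let $\tau_M$ be the triple defined by $(\alpha_0,\beta_M)$. Only its member $L_3'$ depends on $M$. By Lemma \ref{normal}, the conjugates of the $\tau_M$ form a dense open set of triples. Among them, those with
$$M=\theta+Y,\qquad\theta\notin\{0,1\},\qquad Y^2=0\neq Y$$
form an irreducible locally closed hypersurface $\D$. For a triple in $\D$, we identify $W$ with $k^3\otimes k^2$ by means of the normal form and put $W_0=k^3\otimes\im Y$. By Lemma \ref{normal}, this subspace depends only on the triple.

By a {\it configuration} we mean a system of subspaces
$$L_1\subset L_1',\qquad L_2\subset L_2',\qquad L_3\subset K\subset H$$
of $W$, with the dimensions above and with $\dim K=3$ and $\dim H=5$.

\begin{lemma}\label{move}
For a general configuration, there is a subspace $L_3'$ between $K$ and $H$ such that the resulting triple lies in $\D$ and
\begin{equation}\label{generic}
K\not\subset L_3+W_0,\qquad W_0\not\subset H.
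\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the variety of configurations together with a four-dimensional $L_3'$ between $K$ and $H$. It is a ${\bf P}^1$-bundle over the variety of configurations, and a ${\bf P}^1\times{\bf P}^1$-bundle over the variety of triples. The preimage $\D'$ of $\overline{\D}$ is an irreducible hypersurface in $X$.

For a triple in $\D$, we have $\dim(L_3\cap W_0)=1$ and $\dim(L_3'\cap W_0)=2$. So (\ref{generic}) excludes only one choice of $K$ and one choice of $H$, and the points with the required properties are dense and open in $\D'$.

It remains to see that $\D'$ dominates the variety of configurations. Otherwise $\D'$ would be a union of fibres of the ${\bf P}^1$-bundle. Then $\overline{\D}$ would be stable under replacing $L_3'$ by any four-dimensional subspace which contains $L_3$ and meets $L_3'$ in dimension three. By iteration, membership in $\overline{\D}$ would not depend on $L_3'$ at all. So $\overline{\D}$ would contain every $\tau_M$, which is impossible for a $\GL(W)$-stable hypersurface.
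\end{proof}

\begin{proposition}\label{incl}
We have $\V_{x'}\subset\V_{y'}$.
\end{proposition}

\begin{proof}
Write a general $A\in\nn^{x'}$ as a block matrix $(A_{ij})_{0\leq i,j\leq3}$ with block sizes $(1,6,6,3)$. It is strictly block upper-triangular. Moreover, $A_{01}\neq0$, the block $A_{12}$ is invertible, $A_{23}$ is injective, and $A_{01}A_{12}A_{23}=0$. Conjugating by elements of $B_{16}$, we first use $A_{12}$ to remove $A_{02}$ and $A_{13}$, and then $A_{01}$ to remove $A_{03}$.

We can then identify $k^{16}$ with $W/H\oplus W\oplus W\oplus K$, for suitable $K\subset H\subset W$, in such a way that
$$A(v_0,v_1,v_2,v_3)=(v_1+H,\ v_2,\ v_3,\ 0).$$
The chain $E'_*$ induces subspaces $L_1\subset L_1'$ of the first copy of $W$, subspaces $L_2\subset L_2'$ of the second, and a subspace $L_3\subset K$. This configuration determines $A$ up to $\Pa'$-conjugacy. As $\V_{y'}$ is closed and $\Pa'$-stable, it suffices to prove $A\in\V_{y'}$ for a general configuration.

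Choose $L_3'$ as in Lemma \ref{move}, so that the triple is $\tau_{\theta+Y}$. With $\eta=(1-\theta)/\theta$, put
$$\nu_1=\begin{pmatrix}0&0&0\\1-\theta&0&0\\\eta&-\eta&0\end{pmatrix},\qquad\nu_2=\begin{pmatrix}0&1&-1\\0&0&\theta-1\\0&0&0\end{pmatrix},\qquad\nu_3=-\nu_1-\nu_2.$$
The matrix $\nu_3$ has trace zero, kernel $\la(1,1,1)\ra$ and image $\la(1,1,1),(0,\theta,1)\ra$. So all three $\nu_j$ are nilpotent of rank two, and $\ker\nu_i\not\subset\im\nu_j$ for $i\neq j$.

For $t\neq0$, put $N_j=t\nu_j\otimes Y$. Then
$$N_1+N_2+N_3=0,\quad N_iN_j=0,\quad N_jW\subset L_j',\quad N_jL_j'\subset L_j,\quad N_jL_j=0$$
for all $i$ and $j$. Hence
$$A_t(v_0,v_1,v_2,v_3)=(v_1+H,\ N_1v_1+v_2,\ N_2v_2+v_3,\ N_3v_3)$$
defines an element of $\uu'$ which tends to $A$ as $t\rightarrow0$. We calculate
$$A_t^2v=(N_1v_1+v_2+H,\ v_3-N_3v_2,\ -N_1v_3,\ 0),$$
and $A_t^3=0$ because $K+\im N_3\subset H$. The kernels are
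\begin{align*}
\ker A_t&=\{v\mid v_1\in H,\ v_2=-N_1v_1,\ v_3=0\},\\
\ker A_t^2&=\{v\mid N_1v_1+v_2\in H,\ v_3=N_3v_2\in K\}.
\end{align*}
To intersect them with the $E_j'$, we use the following facts.
\begin{itemize}
\item The space $\ker N_1$ meets $L_1,L_1',W$ in dimensions $2,3,4$, and $\im N_1$ meets $L_2,L_2',W$ in dimensions $0,1,2$.
\item The space $\ker N_3$ meets $L_2,L_2',W$ in dimensions $1,2,4$. By (\ref{generic}), $\im N_3$ meets both $L_3$ and $K$ in dimension $1$.
\item The line $N_1L_1'\subset L_1$ is not contained in $H$. This follows from (\ref{generic}), since $W_0=N_1L_1'+\im N_3$ and $\im N_3\subset H$.
\end{itemize}
They give
$$\begin{array}{c|ccccccccc}
j&1&2&3&4&5&6&7&8&9\\\hline
\dim(\ker A_t\cap E_j')&1&2&3&4&4&5&6&6&6\\
\dim(\ker A_t^2\cap E_j')&1&3&4&6&7&8&10&11&11
\end{array}$$
These are the numbers $\dim(F_i^{y'}\cap E_j')$. By Lemma \ref{member}, we have $A_t\in\V_{y'}$ for all $t\neq0$, and therefore $A\in\V_{y'}$.
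\end{proof}

\begin{theorem}\label{second}
In $S_{16}$ we have $\V_{x'}\subset\V_{y'}$, but $x'\not\kl y'$.
\end{theorem}

\begin{proof}
The inclusion is Proposition \ref{incl}. Put $c=(6,5,5)$ and $c'=(6,6,4)$, so that $\ell(w_c)=35$ and $\ell(w_{c'})=36$.

Suppose that $C_{x'}$ occurs in some product $C_{y'}C_u$. By positivity and (H3), it also occurs in $C_{y'}(C_{w_c}C_uC_{w_{c'}})$. Hence $h=h_{y',d,x'}$ is non-zero for some $d$ which is longest in $S_cdS_{c'}$.

Such a $d$ is a word of content $c'$ which is weakly decreasing on consecutive blocks of sizes $6,5,5$. By (H2) and section \ref{ov}, we have $c'=c(x')\trianglerighteq c(d)\trianglerighteq c'$, so $d$ is a lattice word. This leaves only
$$d=111111|22222|33332.$$

Since $C_{y'}\in\mathcal{H}C_{w_c}$ and $C_{w_c}C_d=\pi_cC_d$, the Laurent polynomial $h$ is divisible by $\pi_c$. The quotient is invariant under $v\mapsto v^{-1}$, so $\deg h\geq35$. On the other hand, $c(x')\neq c(y')$, so (H2) gives $\deg h<36$. Thus $\deg h=35$, and $\ell(x')+\ell(y')+\ell(d)$ is odd by (H1). But (\ref{length}) gives
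$$\ell(x')=10+36,\qquad\ell(y')=29+35,\qquad\ell(d)=4+36,$$
and the sum of these lengths is $150$. This is a contradiction.
\end{proof}

Both examples persist for larger matrices.

\begin{corollary}\label{all}
For every $n\geq16$, neither of the closure order and the Kazhdan-Lusztig order contains the other, even on standard tableaux with $n$ boxes and three columns.
\end{corollary}

\begin{proof}
It suffices to show that appending the letter $1$ to two words of length $n$ preserves and reflects both relations.

The variety $\V_{\omega1}$ is the closure of $B_{n+1}\cdot\V_\omega$, and deleting the last row and column maps it onto $\V_\omega$. This settles the closure order.

The permutation $\omega1$ is obtained by reversing the permutation $\omega$, embedding $S_n$ into $S_{n+1}$, and reversing again. Each reversal is multiplication by the longest element, which inverts $\kl$ by \cite{KL1}. The preorder $\kl$ of $S_{n+1}$ restricts to that of $S_n$ by \cite{BV}. The claim now follows from Theorems \ref{first} and \ref{second}.
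\end{proof}

\end{document}
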